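\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\begin{document}

\title{Contractive local groups and their orbit germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of van den Dries and Goldbring that a
locally compact, locally connected, contractive local group is locally
isomorphic to a contractive Lie group. The Lie group is written down directly:
its elements are the germs at infinity of the orbits of the contraction, and
they are multiplied term by term. Mal'cev's embedding theorem is not needed.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Local groups are understood in the sense of \cite{Gold}. Thus a local group $G$
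is a hausdorff space with a point $1$, a continuous inversion on an open set
$\Lambda\ni 1$, and a continuous product on an open set
$\Omega\subseteq G\times G$, such that $1x=x1=x$ for $x\in G$,
$xx^{-1}=x^{-1}x=1$ for $x\in\Lambda$ (these products being defined), and
$(xy)z=x(yz)$ whenever both sides are defined. A \emph{morphism} is a
continuous map that preserves $1$, inverses and products, and in particular
keeps defined expressions defined. Topological groups are hausdorff as well.

Following \cite{DG}, a morphism $\varphi\colon G\to G$ is a \emph{contractive
pseudo-automorphism} if $1$ has an open neighborhood $U$ such that
\begin{equation}\label{U}
\varphi|U \text{ is injective and open, and }\
\varphi^n(x)\to 1 \text{ for each } x\in U.
\end{equation}
If such a $\varphi$ exists, $G$ is \emph{contractive}. A topological group is
called contractive if it has a \emph{contractive automorphism}, that is, a
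bicontinuous automorphism $\alpha$ with $\alpha^n(x)\to1$ for every $x$. Our
purpose is to give a simpler proof of the following theorem of van den Dries
and Goldbring \cite{DG}, which answered a question of Selivanova.

\begin{thm}\label{main}
Every locally compact, locally connected, contractive local group is locally
isomorphic to a contractive Lie group.
\end{thm}

\noindent
For connected groups the result goes back to M\"uller-R\"omer \cite{MR} and
Siebert \cite{Si}, so the problem is to pass from $G$ to a group. In \cite{DG}
this takes several stages. A restriction of $G$ is shown to satisfy the
associative law for words of every length, and is embedded in a group by
Mal'cev's theorem \cite{M}, whose proof is a rewriting argument on words. The
induced endomorphism is then made injective by dividing out a discrete
subgroup, and surjective by passing to the identity component. The same
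authors later showed that every locally compact local group is locally
isomorphic to a group \cite{DG2}. That result is much deeper: it rests on the
solution of the local form of Hilbert's fifth problem and on a theorem of
\'Swierczkowski.

We replace all these stages by one observation. Two orbits of $\varphi$ that
tend to $1$ can be multiplied term by term from some index on, so the germs of
such orbits already form a group, and the shift is an automorphism of it. In
Section 2 we check that this group is locally isomorphic to $G$. In Section 3
we finish the proof. There we also derive the theorem for connected groups,
which is quoted in \cite{DG}, from the classical Gleason--Yamabe theorem. Apart
from Baire's theorem and elementary facts about Lie groups and coverings, this
is the only result that our proof of Theorem~\ref{main} takes from the
literature.

Some of the ingredients are familiar. Lemma~\ref{inv} is a shortened form of
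the category argument in \cite[Lemma 1.4]{Si} and \cite[Lemma 4.3]{DG}. The
group of germs is a direct limit along $\varphi$. For endomorphisms of
\emph{groups}, such limits are a standard way to obtain an automorphism; see
for instance \cite[Theorem 1.5]{Gl}. The point here is that the limit is a
group even when one starts from a local group, much as the infinitesimals of a
local group form a group in \cite{Gold}.

\medskip\noindent
Below, $k,l,m,n$ range over $\{0,1,2,\dots\}$, and $\varphi^{-n}(X)$ is the
preimage of $X$ under $\varphi^n$. For an open neighborhood $N$ of $1$, the
\emph{restriction} $G|N$ is the local group on $N$ in which a product or
inverse is defined if it is defined in $G$ and lies in $N$. Local groups with
isomorphic restrictions are \emph{locally isomorphic}.

\section{The group of orbit germs}

\noindent
In this section $G$ is a locally compact local group, $\varphi$ is a
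contractive pseudo-automorphism of $G$, and $U$ is as in \eqref{U}.

\begin{lemma}\label{inv}
Every neighborhood $V$ of $1$ contains an open neighborhood $W$ of $1$ with
$\varphi(W)\subseteq W$.
\end{lemma}

\begin{proof}
We may assume $V\subseteq U$. Take a compact neighborhood $A\subseteq\Lambda$
of $1$ with $A^{-1}\times A\subseteq\Omega$ and $A^{-1}A\subseteq V$. The closed
sets $F_m:=\bigcap_{n\ge m}\varphi^{-n}(A)$ cover $U$, so by Baire's theorem
some $F_m$ has an interior point $b$. For all $x$ close enough to $1$, the
product $bx$ is defined and lies in $F_m$, and then
$$\varphi^n(x)\ =\ \varphi^n(b)^{-1}\big(\varphi^n(b)\varphi^n(x)\big)
\ =\ \varphi^n(b)^{-1}\varphi^n(bx)\ \in\ V\qquad (n\ge m).$$
The finitely many conditions $\varphi^n(x)\in V$ with $n<m$ also hold near $1$,
by continuity. Hence $E:=\bigcap_{n}\varphi^{-n}(V)$ is a neighborhood of $1$.
Since $\varphi(E)\subseteq E\subseteq V$ and $\varphi|V$ maps open subsets of
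$G$ to open sets, the interior $W$ of $E$ is as required.
\end{proof}

\begin{thm}\label{germ}
$G$ is locally isomorphic to a locally compact contractive group.
\end{thm}

\begin{proof}
By an \emph{orbit} we mean a sequence $(x_n)$ in $G$, defined from some index
on, such that $x_{n+1}=\varphi(x_n)$ and $x_n\to1$. Identify two orbits if they
agree for all large $n$, and let $H$ be the set of the resulting classes
$[x_n]$. Put
$$[x_n][y_n]:=[x_ny_n],\qquad [x_n]^{-1}:=[x_n^{-1}],\qquad
\alpha[x_n]:=[x_{n+1}].$$
Because orbits tend to $1$, the terms $x_ny_n$ and $x_n^{-1}$ are defined for
large $n$ and tend to $1$. Because $\varphi$ is a morphism, they again form
orbits. Likewise, for three orbits both $(x_ny_n)z_n$ and $x_n(y_nz_n)$ are
defined for large $n$, and hence are equal. So $H$ is a group with identity
$[1]$. The shift $\alpha$ is an automorphism of this group, with inverse
$[x_n]\mapsto[x_{n-1}]$.

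\medskip\noindent
To topologize $H$, use Lemma~\ref{inv} to get an open neighborhood
$W\subseteq U$ of $1$ with $\varphi(W)\subseteq W$. Then every
$\varphi^n\colon W\to W$ is injective, continuous and open. Let
$$j_k\colon W\to H,\qquad j_k(x):=[\varphi^{n-k}(x)],$$
so $j_k(x)$ is the class of the orbit that passes through $x$ at time $k$. Each
$j_k$ is injective, and
\begin{equation}\label{shift}
j_{k+1}\circ\varphi\ =\ j_k\ =\ \alpha\circ j_{k+1}.
\end{equation}
Declare $O\subseteq H$ open if $j_l^{-1}(O)$ is open in $W$ for all $l$. This
makes $j_k$ continuous. It also makes $j_k$ open: for open $X\subseteq W$, the
set $j_l^{-1}(j_k(X))$ equals $\varphi^{l-k}(X)$ if $l\ge k$ and
$W\cap\varphi^{-(k-l)}(X)$ if $l<k$. Thus $j_k$ is a homeomorphism onto an open
subset of $H$.

Fix an open neighborhood $N\subseteq W\cap\Lambda$ of $1$ with
$N\times N\subseteq\Omega$ and $NN\cup N^{-1}\subseteq W$. As $\varphi$ is a
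morphism,
\begin{equation}\label{hom}
j_k(x)j_k(y)=j_k(xy),\qquad j_k(x)^{-1}=j_k(x^{-1})\qquad(x,y\in N).
\end{equation}
For any orbit $(x_n)$ and all large $k$ we have $x_k\in N$ and
$[x_n]=j_k(x_k)$. So any two points of $H$ lie in a common open set $j_k(N)$.
It follows that $H$ is hausdorff and locally compact, and, by \eqref{hom}, that
its product and inversion are continuous.

By \eqref{shift}, the bijection $\alpha$ maps $j_{k+1}(W)$ homeomorphically
onto $j_k(W)$ for each $k$, so $\alpha$ is a homeomorphism. It is contractive,
since \eqref{shift} also gives $\alpha^n(j_k(x))=j_k(\varphi^n(x))\to 1$ for
$x\in W$.

Finally, let $x,y\in N$. By \eqref{hom} and the injectivity of $j_0$ on $W$, we
have $xy\in N$ iff $j_0(x)j_0(y)\in j_0(N)$, and $x^{-1}\in N$ iff
$j_0(x)^{-1}\in j_0(N)$. Therefore $j_0$ restricts to an isomorphism
$G|N\to H|j_0(N)$.
\end{proof}

\section{From contractive groups to Lie groups}

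\noindent
In this section $H$ is a locally compact group with a contractive automorphism
$\alpha$, and $H_1$ is its identity component. For compact $C\subseteq H$ and
any neighborhood $V$ of $1$,
\begin{equation}\label{unif}
\alpha^n(C)\subseteq V\quad\text{for all large } n.
\end{equation}
Indeed, Lemma~\ref{inv} gives an open $W$ with $1\in W\subseteq V$ and
$\alpha(W)\subseteq W$, and the sets $\alpha^{-n}(W)$ form an increasing open
cover of $H$.

\begin{fact}[Gleason--Yamabe; \cite{Y}, and \cite{MZ}, Section 4.6]\label{GY}
A connected locally compact group has a compact normal subgroup such that the
quotient is a Lie group.
\end{fact}

\noindent
The next result is the theorem of \cite{MR,Si} mentioned in the Introduction.
We prove it by applying to a Lie quotient of $H$ the usual argument that
contractive Lie groups are simply connected.

\begin{prop}\label{lie}
If $H$ is connected, then $H$ is a Lie group.
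\end{prop}

\begin{proof}
Take a compact normal subgroup $K$ such that $L:=H/K$ is a Lie group, and let
$q\colon H\to L$ be the quotient map. We show that $K=\{1\}$.

Let $B$ be an open coordinate ball around $1$ in $L$, so small that it contains
no nontrivial subgroup. By \eqref{unif} there is a power $\beta=\alpha^m$,
$m\geq 1$, with $q(\beta(K))\subseteq B$, and hence $\beta(K)\subseteq K$. So
$\beta$ induces a continuous surjective endomorphism $f$ of the connected Lie
group $L$, with $f\circ q=q\circ\beta$. The kernel of $f$ has dimension
$\dim L-\dim L=0$, so $f$ is a covering map.

Let $\gamma$ be a loop in $L$ based at $1$. The preimage in $H$ of its image is
compact, so by \eqref{unif} the loop $f^n\circ\gamma$ lies in $B$ for large
$n$, and is therefore null-homotopic. Coverings are injective on fundamental
groups, so $\gamma$ is null-homotopic. Thus $L$ is simply connected, and the
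covering $f\colon L\to L$ is injective. This means that $\beta^{-1}(K)=K$. Then
$K=\beta^n(K)$ for all $n$, and \eqref{unif} forces $K=\{1\}$.
\end{proof}

\medskip\noindent
\textbf{Proof of Theorem~\ref{main}.} By Theorem~\ref{germ}, the given local
group is locally isomorphic to a locally compact group $H$ with a contractive
automorphism $\alpha$. Local connectedness makes $H_1$ open in $H$, so
$H=\bigcup_n\alpha^{-n}(H_1)=H_1$. By Proposition~\ref{lie}, $H$ is a
contractive Lie group. \qed

\medskip\noindent
Since Theorem~\ref{germ} does not assume local connectedness, it also yields
the general structure theorem of \cite{DG}, by way of the following result of
Siebert.

\begin{fact}[\cite{Si}, Proposition 4.2]\label{split}
As a topological group, $H\cong H_1\times P$ for some totally disconnected,
locally compact, contractive group $P$.
\end{fact}

\begin{cor}
Every locally compact contractive local group is locally isomorphic to a
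product of a contractive Lie group and a totally disconnected, locally compact,
contractive group.
\end{cor}

\begin{proof}
Apply Fact~\ref{split} to the group given by Theorem~\ref{germ}, and
Proposition~\ref{lie} to its identity component.
\end{proof}

\noindent
This is slightly sharper than \cite[Theorem 4.5]{DG}, where the contraction of
the totally disconnected factor is an injective open endomorphism that need not
be surjective.

\end{document}
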